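\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\G{{\mathcal G}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\ex{{\mathbb E}}
\def\pr{{\mathbb P}}
\def\bfd{{\bf d}}
\def\bfe{{\bf e}}
\def\bfr{{\bf r}}
\def\bfs{{\bf s}}
\def\bft{{\bf t}}

\title{Short proofs for subgraph probabilities and connectivity\\ of random graphs with specified degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao and Ohapkin bounded, from above and below, the probability of an edge in a uniformly random graph with degree sequence $\bfd$, conditional on other edges being present or absent. We derive their theorem, with the same hypotheses and constants, from a single one-sided counting inequality. The upper bound is one instance of this inequality and the lower bound is a sum of instances, so the three-edge switching of the earlier proofs no longer has to be analysed.

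We also give a short proof of their connectivity theorems. With no restriction on the maximum degree, it shows that the random graph is asymptotically almost surely connected if it has no isolated vertices, $o(\sqrt M)$ vertices of degree one and $o(M)$ vertices of degree two, where $M$ is the total degree.
\end{abstract}

\section{Introduction}

Let $\bfd=(d_1,\ldots,d_n)$ be the degree sequence of a simple graph on $[n]$, and let $\G(n,\bfd)$ be chosen uniformly from all such graphs. In the configuration model of Bollob\'as~\cite{B}, vertex $i$ receives $d_i$ labelled half-edges and the half-edges are matched uniformly at random. Calculations in this model are easy, but $\G(n,\bfd)$ arises from it by conditioning on simplicity, which can be very unlikely. The main theorem of Gao and Ohapkin~\cite{GO} avoids this conditioning by estimating edge probabilities directly in $\G(n,\bfd)$.

The aim of this note is to simplify the proof of that theorem. The idea is the following.
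\begin{center}
The lower bound follows by summing the upper bound for a slightly smaller degree sequence.
\end{center}
By a separate argument we also shorten the proofs of the connectivity theorems in~\cite{GO}. All proofs are self-contained.

We keep the notation of~\cite{GO}. Order the degrees so that $d_1\ge\cdots\ge d_n$, and put
\[
\Delta=d_1,\qquad M=\sum_{i=1}^n d_i,\qquad J=J(\bfd)=\sum_{i=1}^{\Delta}d_i .
\]
A graph $H$ on $[n]$ is identified with its edge set. It has $e(H)$ edges, maximum degree $\Delta(H)$ and degree sequence $\bfd^H=(d_i^H)$. The events that $\G(n,\bfd)$ contains all edges of $H$, and none of them, are written $H^+$ and $H^-$. For integer vectors, $\preceq$ is the coordinatewise order, $|\bft|=\sum_i t_i$, and $\bfe_i$ is the $i$th unit vector. We write $(x)_k=x(x-1)\cdots(x-k+1)$. Limits are taken as $n\to\infty$, and a.a.s.\ means with probability tending to $1$.

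\subsection{Main results}

\subsubsection{Subgraph probabilities}

Throughout, $H_1$ and $H_2$ are edge-disjoint graphs on $[n]$, and
\[
\bfr=\bfd-\bfd^{H_1},\qquad N=|\bfr|=M-2e(H_1).
\]
So that the statements are meaningful, we assume that $N>0$ and that the events we condition on have positive probability. The first theorem is~\cite[Theorem 1]{GO}.

\begin{thm}\label{thm:conditional}
Let $u,v$ be distinct vertices with $uv\notin H_1\cup H_2$. Put $q=r_ur_v/N$ and
\[
\alpha=\frac{3J+\Delta(8+d_u^{H_2}+d_v^{H_2})}{N}+\frac{2e(H_2)\Delta^2}{N^2},\qquad
\beta=\frac{2J+6\Delta+2\Delta(H_2)\Delta}{N}.
\]
Then
\[
\frac{(1-\beta)q}{1+q}\ \le\ \pr\big(uv\in\G(n,\bfd)\mid H_1^+,H_2^-\big)\ \le\ \frac{q}{1-\alpha+q},
\]
where the upper bound is asserted when its denominator is positive.
\end{thm}

\begin{remark}
The proof in~\cite{GO} uses a switching of three edges on up to six vertices, and bounds the numbers of forward and backward switchings from both sides. The closest later work is by Larkin, McKay and Tian~\cite{LMT}, who obtain finer error terms. They analyse two operations: the two-edge switching of McKay~\cite{M} for the upper bound, and the three-edge switching for the lower bound. The proof below has just one count of valid choices, and the object chosen is a single edge (Claim~\ref{c:insert}). It also yields the asymptotic formula $q/(1+q)$ under the weaker hypothesis given in~\cite{LMT}; see Remark~\ref{r:range}.
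\end{remark}

\begin{remark}
Several ingredients are known. The operation in Claim~\ref{c:insert} is McKay's switching with one of the two deleted edges left out. Deleting edges in order to pass to nearby degree sequences is a device of Liebenau and Wormald~\cite{LW}, and the function $D(k)$ below comes from~\cite{LMT}. If the steps of our lower bound are composed, they give the backward switching of~\cite{GO}. Our observation is that the count for this switching is already contained in the count for the upper bound, once the latter is stated for arbitrary smaller degree sequences.
\end{remark}

The bounds for a set of edges~\cite[Theorem 4]{GO} follow by iteration.

\begin{thm}\label{thm:joint}
Let $h=e(H_1)$, and let $\Delta_1$ be the largest $d_i$ over the ends $i$ of edges of $H_1$. With $\beta$ as above, put
\begin{gather*}
\Pi=\prod_{i=1}^n(d_i)_{d_i^{H_1}}\prod_{j=1}^{h}\frac1{M-2j+2},\\
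R=\frac{6J+2\Delta(8+2\Delta(H_2))}{N}+\frac{4e(H_2)\Delta^2}{N^2},\qquad
\rho=\beta+\frac{\Delta_1^2}{N}.
\end{gather*}
\begin{enumerate}
\item[(a)] If $R\le1$ then $\pr(H_1^+\mid H_2^-)\le\Pi\,(1+R)^h$.
\item[(b)] If $\rho\le1$ then $\pr(H_1^+\mid H_2^-)\ge\Pi\,(1-\rho)^h$.
\end{enumerate}
\end{thm}

\subsubsection{Connectivity transition of $\G(n,\bfd)$}

Let $n_k$ be the number of vertices of degree $k$, and suppose that $n_0=0$. Wormald~\cite{W} showed that $\G(n,\bfd)$ is a.a.s.\ connected when the degrees are bounded and at least three. Federico and van der Hofstad~\cite{FH} identified the conditions $n_1=o(\sqrt M)$ and $n_2=o(M)$ for well-behaved sequences with $\sum_i d_i^2=O(n)$. Gao and Ohapkin~\cite{GO} proved that these conditions characterise a.a.s.\ connectedness when $J=o(M)$. In a second theorem they proved that the conditions are also sufficient when the vertices of degree at least $\sqrt M/\log M$ have total degree at most $(1/2-\Omega(1))M$. The following statement contains both of their theorems.

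\begin{thm}\label{thm:connected}
Suppose that $n_0=0$, and fix $c>0$.
\begin{enumerate}
\item[(a)] With an absolute implied constant,
\[
\pr\big(\G(n,\bfd)\text{ is disconnected}\big)=O\left(\frac{n_1^2+n_2}{M}+M^{-1/3}\right).
\]
In particular, $\G(n,\bfd)$ is a.a.s.\ connected if $n_1=o(\sqrt M)$ and $n_2=o(M)$.
\item[(b)] If $J=o(M)$ and $n_1/\sqrt M\to\infty$, then $\G(n,\bfd)$ is a.a.s.\ disconnected.
\item[(c)] If $J=o(M)$, and $n_1\ge c\sqrt M$ or $n_2\ge cM$, then for large $n$ the probability that $\G(n,\bfd)$ is disconnected is at least some $\eta(c)>0$.
\end{enumerate}
\end{thm}

Addario-Berry, Reed and Yuan~\cite{ARY} have already removed all assumptions on the large degrees, and their probability bound is sharper than (a). Here too, our contribution is the proof.

Section~\ref{sec:probabilities} treats Theorems~\ref{thm:conditional} and~\ref{thm:joint}, and Section~\ref{sec:connectivity} treats Theorem~\ref{thm:connected}.

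\section{Proofs of Theorems~\ref{thm:conditional} and~\ref{thm:joint}}
\label{sec:probabilities}

We begin by deducing Theorem~\ref{thm:joint} from Theorem~\ref{thm:conditional}, as in~\cite{GO}.

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
We may assume $\bfd^{H_1}\preceq\bfd$, since otherwise $\Pi$ and the probability both vanish. Condition on the edges of $H_1$ one at a time. Let $q_j,\alpha_j,\beta_j$ be the parameters of Theorem~\ref{thm:conditional} for the $j$th edge. Then $\prod_jq_j=\Pi>0$, $\alpha_j\le R/2$ and $\beta_j+q_j\le\rho$.

In (a) we may assume that the probability is positive. Its $j$th factor is at most $q_j/(1-R/2)\le q_j(1+R)$. In (b) we may assume $\rho<1$. The $j$th factor is at least
\[
q_j(1-\beta_j)/(1+q_j)\ge q_j(1-\beta_j-q_j)\ge q_j(1-\rho)>0,
\]
which also justifies the next conditioning. Multiplying over $j$ gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conditional}]
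Call the conditional probability $p$. We may assume $r_u,r_v\ge1$, since otherwise $p=q=0$. Let $F=H_1\cup H_2\cup\{uv\}$. For $\bft\in\mathbb Z^n$, let $Z(\bft)$ be the number of simple graphs on $[n]$ with degree sequence $\bft$ and no edge in $F$. Removing the edges of $H_1$, and $uv$ if it is present, shows that
\begin{equation}\label{eq:p}
p=\frac{Z(\bfs)}{Z(\bfs)+Z(\bfr)},\qquad\text{where }\bfs=\bfr-\bfe_u-\bfe_v .
\end{equation}
Let $D(k)$ be the largest sum of at most $k$ entries of $\bfr$, and put
\begin{equation}\label{eq:K}
K_x=D(d_x+d_x^{H_2}+1)\le J+\Delta(d_x^{H_2}+1),\qquad K=\max_x K_x .
\end{equation}

\begin{claim}\label{c:insert}
For all ${\bf 0}\preceq\bft\preceq\bfr$ and all vertices $x,y$, possibly equal,
\[
(|\bft|-2-K_x-K_y)\,Z(\bft-\bfe_x-\bfe_y)\le t_xt_y\,Z(\bft).
\]
\end{claim}

For the upper bound, take $\bft=\bfr$ and $(x,y)=(u,v)$:
\begin{equation}\label{eq:upper}
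(N-2-K_u-K_v)\,Z(\bfs)\le r_ur_v\,Z(\bfr).
\end{equation}

For the lower bound, take a graph counted by $Z(\bfr)$ and delete any edge $ux$ and any edge $vy$. These two edges are distinct because $uv\in F$. The remaining graph and the pair $(x,y)$ determine the original graph, so
\[
r_ur_v\,Z(\bfr)\le\sum_{x,y\in[n]}Z(\bfs-\bfe_x-\bfe_y).
\]
Applying the claim with $\bft=\bfs$ to each term gives
\begin{equation}\label{eq:lower}
(N-4-2K)\,r_ur_v\,Z(\bfr)\le\sum_{x,y\in[n]}s_xs_y\,Z(\bfs)\le N^2Z(\bfs).
\end{equation}
(This is trivial if $N-4-2K\le0$.)

By~\eqref{eq:K} and $\Delta\ge1$, we have $2+K_u+K_v\le\alpha N$ and $4+2K\le\beta N$. So~\eqref{eq:p}, \eqref{eq:upper} and~\eqref{eq:lower} give
\[
(1-\alpha)p\le q(1-p),\qquad (1-\beta)q(1-p)\le p .
\]
The first inequality says that $(1-\alpha+q)p\le q$. The second implies $(1-\beta)q\le(1+q)p$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{c:insert}]
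Let $G$ be counted by $Z(\bft-\bfe_x-\bfe_y)$. Let $B_x$ consist of $x$ and its neighbours in $G\cup F$, and define $B_y$ likewise. The vertex $x$ has at most $r_x-1$ neighbours in $G$ and at most $d_x^{H_1}+d_x^{H_2}+1$ in $F$. Hence $|B_x|\le d_x+d_x^{H_2}+1$, and the total degree of $B_x$ in $G$ is at most $K_x$. The same holds for $y$. Therefore at least $|\bft|-2-K_x-K_y$ of the $|\bft|-2$ oriented edges $(a,b)$ of $G$ have $a\notin B_x$ and $b\notin B_y$.

Replace such an edge $ab$ by $xa$ and $yb$. Neither new edge is a loop or lies in $G\cup F$. They are distinct, since $xa=yb$ would force $x=b$ and thus $a\in B_x$. So the resulting graph $G'$ is counted by $Z(\bft)$. Finally, $G$ is determined by $(G',a,b)$, and given $G'$ there are at most $t_x$ choices for $a$ and $t_y$ for $b$.
\end{proof}

\begin{remark}\label{r:range}
Since $1\le K\le2D(\Delta+\Delta(H_2))$, inequalities~\eqref{eq:upper} and~\eqref{eq:lower} give $p=(1+o(1))\,q/(1+q)$ whenever $D(\Delta+\Delta(H_2))=o(N)$. This is the extension of~\cite[Corollary 2]{GO} noted in~\cite{LMT}.
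\end{remark}

\section{Proof of Theorem~\ref{thm:connected}: connectivity}
\label{sec:connectivity}

\subsection{Proof techniques}

For $J=o(M)$, connectedness is proved in~\cite{GO} by a union bound over vertex sets, classified by their numbers of vertices of low degree. Large degrees are then handled by several further switchings and a lemma of Joos, Perarnau, Rautenbach and Reed~\cite{JPRR}. The proof in~\cite{ARY} explores a component, establishes concentration of the associated random walk, and treats small, intermediate and linear components separately.

We only switch edges that lie in different components. Such a switching preserves simplicity whatever the degrees are, so the only question is how many ways there are to undo it. Switchings of this kind, undone by following a path, appear in~\cite{JPRR,GO}. We add two points. First, linearly many edges give a switching that can be undone in at most six ways. Second, it is enough to switch at vertices that are not cut vertices. No distinction between large and small components, or large and moderate degrees, is then needed.

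Parts (b) and (c) use the second moment argument of~\cite{GO}.

\subsection{Proof of Theorem~\ref{thm:connected}(b,c)}

Let $H$ have at most six edges, all of whose ends $i$ satisfy $d_i\le2$. As $\Delta\le J=o(M)$, Theorem~\ref{thm:joint} gives, uniformly in $H$,
\[
\pr(H^+)=(1+o(1))\,M^{-e(H)}\prod_i(d_i)_{d_i^H}.
\]
If $n_1\ge c\sqrt M$, let $X$ count the components that are single edges, and put $\mu=n_1^2/(2M)$. Otherwise $n_2\ge cM$; let $X$ count the components that are triangles, and put $\mu=4n_2^3/(3M^3)$. Distinct components are vertex-disjoint, so in both cases $\ex X\sim\mu$ and $\ex X(X-1)\sim\mu^2$. By the Cauchy--Schwarz inequality,
\[
\pr(X>0)\ge\frac{(\ex X)^2}{\ex X^2}=(1+o(1))\frac{\mu}{1+\mu}.
\]
In (b) we have $\mu\to\infty$, and in (c) we have $\mu\ge\min\{c^2/2,\,4c^3/3\}$. \qed

\subsection{Proof of Theorem~\ref{thm:connected}(a)}

Let $m=M/2$. We may assume $m\ge32$. We may also assume $n\le3m/4$: otherwise $2n_1+n_2\ge3n-2m>m/4$, and the bound is trivial.

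Give vertex $i$ a set of $d_i$ labelled half-edges. Every simple graph with degrees $\bfd$ arises from exactly $\prod_id_i!$ matchings of the half-edges. We may therefore work with a uniform element $G$ of the set $\Omega$ of matchings that give simple graphs, and we speak of $G$ as a graph. To \emph{switch} $xy$ with $ab$ is to rematch their four half-edges so as to form $xa$ and $yb$.

An edge \emph{separates} two vertices of a component if it lies on every path between them. All paths from the first vertex to the second traverse the separating edges in the same order and direction.

For each $G\in\Omega$ fix a forest $T$ consisting of a spanning tree of each component. Call an edge $ab\in G\setminus T$ \emph{good} if at most five edges separate $a$ from $b$ in $G-ab$.

\begin{lemma}\label{l:good}
Every $G\in\Omega$ has at least $m/8$ good edges.
\end{lemma}

\begin{proof}
Let $ab\in G\setminus T$, and suppose that $f$ separates $a$ from $b$ in $G-ab$. Then $f\in T$, and $ab$ is the only other edge of $G$ joining the two pieces into which $f$ splits its tree. Thus $f$ determines $ab$. So at most $n/6\le m/8$ edges of $G\setminus T$ fail to be good, while $G\setminus T$ has at least $m-n\ge m/4$ edges.
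\end{proof}

Call a component \emph{minor} if it contains at most half of the good edges. Every disconnected $G$ has a minor component, and at least $m/16$ good edges lie outside any given minor component.

\begin{lemma}\label{l:one}
Fix a half-edge $\xi$ at a vertex $x$, and a vertex $z$, possibly equal to $x$. Let $\E(\xi,z)$ be the event that the edge $xy$ containing $\xi$ lies in a minor component $C$, and $y$ and $z$ lie in the same component of $C-xy$. Then $\pr(\E(\xi,z))\le96/m$.
\end{lemma}

\begin{proof}
Given $G\in\E(\xi,z)$, switch $xy$ with a good edge $ab$ outside $C$, oriented arbitrarily. There are at least $m/16$ choices, and each gives some $G'\in\Omega$.

From $G'$ we can read off $a$, by following $\xi$. In $G'-xa$, the edge $by$ is the only edge entering $V(C)$. Every $a$--$b$ path of $G-ab$, for instance the one in $T$, extends through $by$ to an $a$--$z$ path of $G'-xa$. Hence $by$ separates $a$ from $z$ in $G'-xa$, and each earlier separating edge also separates $a$ from $b$ in $G-ab$. As $ab$ is good, $by$ is among the first six edges separating $a$ from $z$, and it is traversed from $b$ to $y$.

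Identifying this edge determines $G$ and the switching. Thus $|\E(\xi,z)|\cdot m/16\le6|\Omega|$.
\end{proof}

\begin{lemma}\label{l:two}
Fix a vertex $x$ with $d_x\ge3$ and an integer $L\ge1$. Let $\F(x)$ be the event that $x$ lies in a minor component $C$ such that $C-x$ is connected and at most $L$ edges of $C$ lie on cycles. Then $\pr(\F(x))\le1024L^2/m^2$.
\end{lemma}

\begin{proof}
Given $G\in\F(x)$, let $xy_1$ and $xy_2$ contain the first two half-edges at $x$. The graph $C-xy_1-xy_2$ is connected, because $C-x$ is connected and $d_x\ge3$. Choose an ordered pair of distinct good edges $a_1b_1,a_2b_2$ outside $C$, and orient them so that $a_1\ne a_2$. There are at least $(m/16)(m/16-1)\ge m^2/512$ choices. Switch $xy_i$ with $a_ib_i$ for $i=1,2$. The four new edges are distinct and join $V(C)$ to its complement, so the result $G'$ lies in $\Omega$.

From $G'$ we can read off $a_1$ and $a_2$, and hence $G''=G'-xa_1-xa_2$. This graph has two properties.
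\begin{itemize}
\item For each $i$ it has an $x$--$a_i$ path avoiding $y_{3-i}b_{3-i}$. Indeed, go to $y_i$ inside $C-xy_1-xy_2$, cross to $b_i$, and follow $T$.
\item A path from $x$ that leaves $V(C)$ first does so along $y_1b_1$ or $y_2b_2$, and within $L$ steps. Indeed, if it leaves along $y_ib_i$, then its part up to $y_i$ forms a cycle of $C$ with $xy_i$.
\end{itemize}
To undo the switchings, take the lexicographically first $x$--$a_1$ path in $G''$. Specify the step at which it first leaves $V(C)$, and the index $i$ of the edge $y_ib_i$ used; there are at most $2L$ possibilities. Delete that edge and take the lexicographically first $x$--$a_{3-i}$ path. One of its first $L$ steps is $y_{3-i}b_{3-i}$. These two oriented edges determine $G$ and the switchings, so $|\F(x)|\cdot m^2/512\le2L^2|\Omega|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}(a)]
Put $L=\lceil m^{1/3}\rceil$. If a half-edge $\xi$ at $x$ lies on a cycle of a minor component, then $\E(\xi,x)$ holds. Summing Lemma~\ref{l:one} over the $2m$ half-edges, the expected number of edges on such cycles is at most $96$. By Markov's inequality, there are more than $L$ of them with probability at most $96/L$.

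Suppose that there are at most $L$ of them and that $G$ is disconnected. Let $C$ be a minor component. Since $n_0=0$, its spanning tree has two distinct leaves $x$ and $z$, say with $d_x\ge d_z$. The graph $C-x$ is connected. Let $\xi$ be the first half-edge at $x$.
\begin{itemize}
\item If $d_x=1$, then $d_z=1$ and $\E(\xi,z)$ holds.
\item If $d_x=2$, then both edges at $x$ lie on a cycle, and $\E(\xi,x)$ holds.
\item If $d_x\ge3$, then $\F(x)$ holds.
\end{itemize}
These cases involve at most $n_1^2$, $n_2$ and $n$ events respectively. By Lemmas~\ref{l:one} and~\ref{l:two},
\[
\pr(G\text{ is disconnected})\le\frac{96}{L}+\frac{96(n_1^2+n_2)}{m}+\frac{1024\,nL^2}{m^2}
=O\left(\frac{n_1^2+n_2}{M}+M^{-1/3}\right).\qedhere
\]
\end{proof}

\end{document}
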